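\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[1]{label=(\roman*)}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\RR}{R}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\supp}{supp}
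\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\apt}{\mathrm{apt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Solomon--Tits theorems without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers, Lemann, Malkiewich, Miller and Sroka proved that the polytopal Tits complex of an admissible collection of hyperplanes is a wedge of spheres whose top homology is a polytope group. We treat arbitrary collections of hyperplanes in hyperbolic space, and more generally in any open convex set. The top homology is always the polytope group, and we give a necessary and sufficient condition for the complex to be a wedge of top-dimensional spheres. For collections invariant under a hyperbolic lattice, the condition is that every geodesic is crossed by one of the hyperplanes. We also describe the lower homology, determine the connectivity, and answer a question of these authors about resolving the polytope group.
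\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The flags of non-zero proper subspaces of an $n$-dimensional vector space are the simplices of its \emph{Tits building}. By the Solomon--Tits theorem \cite{Sol69}, the building has the homotopy type of a wedge of $(n-2)$-spheres, and apartments span its top homology.

Kupers, Lemann, Malkiewich, Miller and Sroka proved a geometric counterpart \cite[Theorem B]{KLMMS}. It applies to collections of subspaces of Euclidean, hyperbolic or spherical geometry which are generated by hyperplanes and \emph{admissible}. In Euclidean and spherical geometry they also describe the non-admissible case \cite[Remark 3.13 and Section 5.4]{KLMMS}. In hyperbolic geometry admissibility is much more restrictive (no finite collection satisfies it), and they show by an example that their theorem can fail without it. In this paper we find exactly when it holds, and what replaces it when it does not. We state the results first and compare them with earlier work in Section~\ref{sec:connection}.

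\subsection{Polytopal Tits complexes and limit chambers}

By a \emph{convex geometry} $X=X^n$ we mean a non-empty open convex subset of $\R^n$, with $n\geq1$. The main examples are Euclidean space $E^n=\R^n$ and hyperbolic space $H^n$, which in the Klein model is the open unit ball. A \emph{subspace} of $X$ is a non-empty intersection of $X$ with an affine subspace. \emph{Lines} and \emph{hyperplanes} are the subspaces of dimension $1$ and $n-1$. Closed sets, interiors $A^\circ$ and boundaries $\partial A$ are taken relative to $X$.

A collection $\cL$ of subspaces is \emph{generated by hyperplanes} if it consists of $X$ and all non-empty finite intersections of members of a set $\cL^{n-1}$ of hyperplanes. This set may be uncountable and need not be locally finite. Following \cite{KLMMS}, the \emph{Tits complex} and the \emph{polytopal Tits complex} are
\[
\T^\cL(X)\coloneqq|\cL\setminus\{X\}|,\qquad
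\PT^\cL(X)\coloneqq\Big(\hocolim_{U\in\cL}U\Big)\Big/\Big(\hocolim_{U\in\cL\setminus\{X\}}U\Big).
\]
Subspaces are contractible, so $\PT^\cL(X)$ is equivalent to the unreduced suspension of $\T^\cL(X)$.

An \emph{$\cL$-region} is a set with non-empty interior which is a finite intersection of closed half-spaces of $X$ bounded by members of $\cL^{n-1}$. The compact $\cL$-regions are the \emph{convex $\cL$-polytopes}, and their finite unions are the \emph{$\cL$-polytopes}. A \emph{subdivision} of a polytope (or region) is a finite cover of it by smaller polytopes (or regions) with disjoint interiors; the trivial cover is allowed. The \emph{polytope group} $\Pt^\cL(X)$ is the abelian group with a generator $[P]$ for each $\cL$-polytope and a relation $[P]=\sum_i[P_i]$ for each subdivision. We write $G_\cL$ for the group of projective transformations preserving $X$ and $\cL$.

Our criteria use the following substitute for the chambers of a finite arrangement. For a finite set $F\subseteq\cL^{n-1}$, let $W_F$ be the union of its members, and let $\Ch(F)$ be its set of \emph{chambers}, the closures of the components of $X\setminus W_F$. For $F\subseteq F'$, containment defines a surjection $\Ch(F')\to\Ch(F)$.

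\begin{definition}
Let $\Omega\coloneqq\varprojlim_F\Ch(F)$, a profinite space. For $\omega=(\omega_F)_F\in\Omega$ put
\[K_\omega\coloneqq\bigcap_F\omega_F.\]
A \emph{limit chamber} of $\cL$ is a non-empty set of this form.
\end{definition}

In other words, one chooses a closed half-space for each hyperplane, in such a way that any finitely many have a common interior point, and intersects them all. Limit chambers are closed and convex, but can have any dimension. If $\cL^{n-1}$ is locally finite, they are the closures of the components of the complement of the hyperplanes.

\subsection{Solomon--Tits theorems and duality}

In \cite{KLMMS}, a collection in $E^n$ is called \emph{admissible} if it contains a point. A collection in $H^n$ is called admissible if $H^n$ is exhausted by the interiors of an increasing sequence of convex $\cL$-polytopes. Our main theorem makes no such assumption. A point counts as an empty wedge of spheres, and acyclic or $(-1)$-connected spaces are non-empty.

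\begin{theoremA}\label{thm:A}
Let $\cL$ be any collection generated by hyperplanes in a convex geometry $X^n$.
\begin{enumerate}
\item The apartment classes give an isomorphism
\[\apt\colon\Pt^\cL(X)\overset{\cong}\longrightarrow\widetilde H_n(\PT^\cL(X)).\]
It is $G_\cL$-equivariant when the domain is twisted by the orientation character.
\item $\PT^\cL(X)$ is equivalent to a wedge of $n$-spheres if and only if $X\setminus K$ is acyclic for every non-compact limit chamber $K$.
\item For $k\geq-1$, the complex $\T^\cL(X)$ is $k$-connected if and only if $X\setminus K$ is $k$-connected for every limit chamber $K$. In particular, $\T^\cL(X)$ is equivalent to a wedge of $(n-1)$-spheres if and only if $X\setminus K$ is contractible for every non-compact limit chamber $K$.
\end{enumerate}
\end{theoremA}

In hyperbolic space these conditions can be read off at infinity. If $\partial_\infty K\subseteq S^{n-1}$ is the set of ideal points of $K$, then $H^n\setminus K\simeq S^{n-1}\setminus\partial_\infty K$ (Lemma~\ref{lem:convex}).

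Part (i) is the top-degree case of a formula for all the homology. Define
\[X_\cL\coloneqq\{(\omega,x)\in\Omega\times X\mid x\in K_\omega\},\]
the locally compact space obtained by cutting $X$ open along every hyperplane in $\cL$.

\begin{theoremA}\label{thm:B}
If $\cL$ is generated by hyperplanes, then for every $i$ there is an isomorphism
\[\widetilde H_i(\PT^\cL(X^n))\cong\check H^{n-i}_c(X_\cL;\Z)\]
with the compactly supported \v{C}ech cohomology of $X_\cL$.
\end{theoremA}

The lower homology can be complicated. Every non-empty open subset of $S^{n-1}$ has the homology of some $\T^\cL(H^n)$ in degrees up to $n-2$ (Proposition~\ref{prop:realise}). The same construction shows that the conditions for being a wedge of spheres in (ii) and (iii) are different.

Admissibility is preserved by adding hyperplanes. Among the hypotheses with this property that imply the Solomon--Tits theorem, there is a weakest one. Say that a hyperplane \emph{crosses} a line if they meet in exactly one point.

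\begin{corollaryA}\label{cor:C}
If $\cL$ is generated by hyperplanes, then the following are equivalent.
\begin{enumerate}
\item Every line of $X^n$ is crossed by a hyperplane in $\cL$.
\item $\T^{\cL'}(X)$ is equivalent to a wedge of $(n-1)$-spheres for every $\cL'\supseteq\cL$ generated by hyperplanes.
\item $\PT^{\cL'}(X)$ is equivalent to a wedge of $n$-spheres for every such $\cL'$.
\end{enumerate}
\end{corollaryA}

In $E^n$, condition (i) says that the normal vectors of the hyperplanes span $\R^n$, which is admissibility. In $H^n$ it follows from admissibility, since a line that enters a convex polytope must leave it. So we recover the Euclidean and hyperbolic cases of \cite[Theorem B]{KLMMS}. In $H^n$ the condition is strictly weaker than admissibility.

\begin{example}\label{ex:intro}
Let $n\geq2$.
\begin{enumerate}
\item The hyperplanes of $H^n$ which meet a fixed open ball of finite radius cross every line. The collection they generate is not admissible, as no convex $\cL$-polytope contains the ball.
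\item Take a reflection group whose fundamental polyhedron in $H^n$ has finite volume and exactly one ideal vertex, such as $\mathrm{PGL}_2(\Z)$ for $n=2$. No chamber contains a line, so the mirrors cross every line. Thus the Solomon--Tits theorem holds for any set of hyperplanes containing the mirrors. The mirrors alone are not admissible, since no chamber is compact.
\end{enumerate}
\end{example}

For an individual collection it is not necessary that all lines be crossed, as a single hyperplane shows. It becomes necessary when there is enough symmetry.

\begin{theoremA}\label{thm:D}
Let $n\geq2$, and let $\cL$ be generated by hyperplanes in $H^n$ and invariant under a lattice $\Gamma$ of isometries. Then $\PT^\cL(H^n)$ is equivalent to a wedge of $n$-spheres if and only if every line is crossed by a hyperplane in $\cL$. If $\Gamma$ is cocompact, this holds if and only if $\cL$ is admissible.
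\end{theoremA}

By Example~\ref{ex:intro}(ii), cocompactness cannot be dropped from the last statement.

\subsection{Connection to scissors congruence and hyperplane arrangements}\label{sec:connection}

Polytopal Tits complexes come from Malkiewich's description of scissors congruence K-theory as a Thom spectrum \cite{Mal22}. The theorems of \cite{KLMMS} are the input for an announced extension of that description to $\cL$-polytopes; we make no claims about K-theory here. Besides admissible collections, \cite[Remark 6.5]{KLMMS} covers the hyperbolic collections that are generated by points as well as by hyperplanes. That paper ends by asking whether a certain bar-type complex resolves $\Pt^\cL(X)$. In Section~\ref{sec:resolution} we show that it does not unless $\Pt^\cL(X)$ has rank at most one, and we give a complex that does.

For finite arrangements in $E^n$, the relation between the intersection poset and the bounded chambers goes back to Zaslavsky \cite{Zas75} and Wachs--Walker \cite{WW86}. For arbitrary sets of hyperplanes in $E^n$, Khovanski\u{\i}, Kiritchenko and Timorin \cite{KKT26} present the space of simple valuations, which is the rational dual of the polytope group, in terms of flags. Finite arrangements in open convex sets have been studied from other points of view, for example in \cite{BCK18,DPW22}.

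The proofs in \cite{KLMMS} add one hyperplane at a time. We instead replace a finite intersection poset by the union of its hyperplanes, following Ziegler and \v{Z}ivaljevi\'c \cite{ZZ93}; this device also appears in the base case of the spherical argument in \cite{KLMMS}. It leads quickly to Theorem~\ref{thm:A}(i) and to the homology in the finite case. The main work is the passage to collections that are not locally finite, especially for homotopy groups. Coherent choices of half-spaces are familiar from Sageev's construction \cite{Sag95}, and Euclidean spaces cut open along dense families of hyperplanes occur in the theory of projection tilings \cite{FHK02}.

\section{Chambers and the polytope group}

In this section we prove Theorem~\ref{thm:A}(i). Until Section~\ref{sec:resolution}, $X=X^n$ is an oriented convex geometry, $\cL$ is generated by hyperplanes, and $F,F',\ldots$ denote finite subsets of $\cL^{n-1}$. For $A\subseteq X$ we write
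\[H_i(X|A)\coloneqq H_i(X,X\setminus A)\cong\widetilde H_{i-1}(X\setminus A),\]
with the convention $\widetilde H_{-1}(\varnothing)=\Z$.

\subsection{Complements of convex sets}

Let $K\subseteq X$ be non-empty, closed and convex. Choose a point of $K$ as the origin, and let $Z(K)\subseteq S^{n-1}$ be the set of unit vectors $u$ with $X\cap\R_{\geq0}u\subseteq K$. When $X=H^n$, the homeomorphism sending a direction to the endpoint of its ray identifies $Z(K)$ with $\partial_\infty K$.

\begin{lemma}\label{lem:convex}\,
\begin{enumerate}
\item $X\setminus K\simeq S^{n-1}\setminus Z(K)$. The set $Z(K)$ is closed, and it is empty if and only if $K$ is compact.
\item If $K^\circ\neq\varnothing$, then $X\setminus K^\circ$ deformation retracts onto $\partial K$, and the inclusion $X\setminus K\to X\setminus K^\circ$ is a homotopy equivalence.
\item If $K$ is non-compact and contains no line, then $X\setminus K$ is contractible.
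\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline K$ be the closure of $K$ in $\R^n$, and consider the gauge functions
\[g(v)=\inf\{t>0\mid v\in tX\},\qquad h(v)=\inf\{t>0\mid v\in t\overline K\}.\]
They are positively homogeneous and subadditive, $g$ is finite, and $0\leq g\leq h\leq\infty$. We have $X=\{g<1\}$ and $K=X\cap\{h\leq1\}$. Thus the ray through a unit vector $u$ meets $X\setminus K$ in the open interval of radii $(1/h(u),1/g(u))$, and $Z(K)=\{u\in S^{n-1}\mid g(u)=h(u)\}$.

(i) Radial projection maps the open set $X\setminus K$ onto $S^{n-1}\setminus Z(K)$, which is therefore open. This map has local sections and its fibres are intervals. A partition of unity gives a global section, and the homotopy along rays retracts $X\setminus K$ onto it. If $u\in Z(K)$, then $X\cap\R_{\geq0}u$ is a closed non-compact subset of $K$. Conversely, if $K$ is not compact, then $\overline K$ either is unbounded, and so contains an infinite ray from the origin, or contains a point outside $X$. In both cases we obtain an element of $Z(K)$.

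(ii) Take the origin in $K^\circ$. Then $h$ is finite and continuous, and $K^\circ=\{h<1\}$. The homotopy along rays to $v\mapsto v/h(v)$ is the required deformation retraction. Radial projection is a homeomorphism $\partial K\to S^{n-1}\setminus Z(K)$. Hence it is an equivalence on $X\setminus K^\circ$, as well as on $X\setminus K$.

(iii) The cone $R=\{g=h\}$ on $Z(K)$ contains no pair of opposite non-zero vectors, since $K$ contains no line. We claim that $R$ is convex. Let $v,w\in R$ be linearly independent, and suppose that $g(v+w)<g(v)+g(w)$. The set
\[\ell=\{sv+tw\mid s,t>0,\ sg(v)+tg(w)=1\}\]
is an open segment or an open ray. On it $g\leq h\leq1$, and $g<1$ at the point with $s=t$. By convexity $g<1$ on all of $\ell$, so $\ell\subseteq K$. The finite endpoints of $\ell$ are among $v/g(v)$ and $w/g(w)$, which do not lie in $X$. So $\ell$ is a line of $X$, a contradiction. Therefore $h(v+w)\leq h(v)+h(w)=g(v+w)$, and $v+w\in R$ as claimed.

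By (i) there is a non-zero $u\in R$. We have $-u\notin R$, and if $y\notin R$ then $y-tu\notin R$ for all $t\geq0$. Hence $\R^n\setminus R$ is star-shaped about $-u$. It is equivalent to $S^{n-1}\setminus Z(K)$, and so to $X\setminus K$.
\end{proof}

\subsection{Finite unions of hyperplanes}

Put $\CT^\cL(X)=|\cL|$, the cone on $\T^\cL(X)$. We recall the apartment class of a convex $\cL$-polytope $P$ \cite[Definitions 3.8 and 3.10]{KLMMS}. The span of each face of $P$ is an intersection of hyperplanes defining $P$. A map $(P,\partial P)\to(\CT^\cL(X),\T^\cL(X))$ is \emph{apartment-like} if it takes each face $E$ into the subcomplex on the subspaces contained in $\spa E$. Any such map takes the fundamental class to the same element
\[\apt(P)\in H_n(\CT^\cL(X),\T^\cL(X))\cong\widetilde H_n(\PT^\cL(X)).\]

\begin{proposition}\label{prop:model}\,
\begin{enumerate}
\item There is a $G_\cL$-equivariant isomorphism $\widetilde H_*(\PT^\cL(X))\cong\colim_FH_*(X,W_F)$.
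\item If $F$ contains the hyperplanes defining a convex $\cL$-polytope $P$, then $\apt(P)$ corresponds to the class of the inclusion $(P,\partial P)\to(X,W_F)$.
\item $\T^\cL(X)$ is $k$-connected if and only if, for all $F$ and all $-1\leq j\leq k$, every map $S^j\to W_F$ extends to a map $D^{j+1}\to W_{F'}$ for some $F'\supseteq F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cL_F$ be the collection generated by $F$. Let $A_F$ and $B_F$ be the homotopy colimits of $U\mapsto U$ over $\cL_F$ and over $\cL_F\setminus\{X\}$. There are maps of pairs
\begin{equation}\label{eq:zigzag}
(\CT^{\cL_F}(X),\T^{\cL_F}(X))\longleftarrow(A_F,B_F)\longrightarrow(X,W_F),
\end{equation}
compatible with enlarging $F$ and with $G_\cL$. The left map is an equivalence on both terms because each $U$ is contractible. For the right map we use the projection lemma \cite{ZZ93}: if a finite family of subcomplexes is closed under non-empty intersection, then its homotopy colimit maps to its union by a homotopy equivalence. It applies because $X$ has a locally finite triangulation by affine simplices in which the members of $F$ are subcomplexes.

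The complex $\T^\cL(X)$ is the directed union of the subcomplexes $\T^{\cL_F}(X)$, and each compact subset lies in one of them. The same holds for $\CT^\cL(X)$. This gives (i). It also gives (iii) with $\T^{\cL_F}(X)$ in place of $W_F$, and \eqref{eq:zigzag} transfers the condition to $W_F$.

For (ii), let $A_F(E)\subseteq A_F$ be the homotopy colimit over the subspaces contained in $\spa E$. It is equivalent to $\spa E$, so it is contractible. By induction over the faces we can choose a map $(P,\partial P)\to(A_F,B_F)$ taking each face $E$ into $A_F(E)$. Its composite with the left map of \eqref{eq:zigzag} is apartment-like. Its composite with the right map takes each $E$ into $\spa E$, so the straight-line homotopy to the inclusion is a homotopy of maps of pairs.
\end{proof}

For $C\in\Ch(F)$ we have $W_F\subseteq X\setminus C^\circ$. Using Lemma~\ref{lem:convex}(ii), define
\[r_C\colon H_*(X,W_F)\longrightarrow H_*(X|C^\circ)\overset{\cong}\longleftarrow H_*(X|C).\]

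\begin{lemma}\label{lem:split}
The maps $r_C$ give an isomorphism
\[H_*(X,W_F)\cong\bigoplus_{C\in\Ch(F)}H_*(X|C).\]
Under it, the map induced by $F\subseteq F'$ is the sum of the restrictions $H_*(X|C)\to H_*(X|C')$ over all $C'\in\Ch(F')$ with $C'\subseteq C$.
\end{lemma}

\begin{proof}
Triangulate $X$ as above. Each open simplex outside $W_F$ lies in $C^\circ$ for exactly one chamber $C$. So the simplicial chain complex of $(X,W_F)$ maps isomorphically to the direct sum of those of the pairs $(X,X\setminus C^\circ)$. The second statement holds because all the maps involved are induced by inclusions.
\end{proof}

\subsection{The top homology}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
A proper open subset of $S^{n-1}$ has no reduced homology in degrees $\geq n-1$. By Lemma~\ref{lem:convex}(i), $H_n(X|C)$ therefore vanishes if the chamber $C$ is not compact. If $C$ is compact, it is infinite cyclic on the fundamental class of $C$. So by Lemma~\ref{lem:split}, the fundamental classes of the compact chambers form a basis of $H_n(X,W_F)$.

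The $\cL_F$-polytopes are exactly the unions of compact chambers of $F$, and a subdivision is a partition of the set of chambers involved. So the compact chambers also form a basis of $\Pt^{\cL_F}(X)$, and taking fundamental classes is an isomorphism $\Pt^{\cL_F}(X)\to H_n(X,W_F)$, compatible with enlarging $F$. Each generator and each relation of $\Pt^\cL(X)$ involves finitely many hyperplanes, so $\Pt^\cL(X)=\colim_F\Pt^{\cL_F}(X)$. By Proposition~\ref{prop:model}, the colimit of our isomorphisms is $\apt$. Finally, $\gamma\in G_\cL$ takes the fundamental class of $P$ to that of $\gamma P$ or to its negative, according to whether $\gamma$ preserves the orientation.
\end{proof}

\section{Limit chambers and homology}

In this section we prove Theorem~\ref{thm:A}(ii) and Theorem~\ref{thm:B}. We repeatedly use that a directed inverse system of non-empty finite sets has non-empty limit. For instance, every $C\in\Ch(F)$ is $\omega_F$ for some $\omega\in\Omega$, and every point of $X$ lies in a limit chamber.

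\subsection{Detecting homology classes}

For $\omega\in\Omega$, the space $X\setminus K_\omega$ is the directed union of the open sets $X\setminus\omega_F$. Hence $H_*(X|K_\omega)=\colim_FH_*(X|\omega_F)$, and the maps $r_{\omega_F}$ assemble to a map
\[r_\omega\colon\widetilde H_i(\PT^\cL(X))\longrightarrow H_i(X|K_\omega)\cong\widetilde H_{i-1}(X\setminus K_\omega).\]

\begin{proposition}\label{prop:stalks}
Each $r_\omega$ is surjective, and a class killed by every $r_\omega$ is zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, $r_\omega$ is a colimit of surjections. Now let $a\in H_i(X,W_F)$ represent a non-zero class of the colimit. For each $F'\supseteq F$, the set of $C\in\Ch(F')$ with $r_C(a)\neq0$ is finite and non-empty. By the second statement of Lemma~\ref{lem:split}, these sets form an inverse system. A point of its limit is an $\omega\in\Omega$ with $r_{\omega_{F'}}(a)\neq0$ for all $F'\supseteq F$. This says that $r_\omega(a)\neq0$.
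\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
The space $\PT^\cL(X)$ is equivalent to the suspension of $\T^\cL(X)$, a complex of dimension at most $n$. So it is a wedge of $n$-spheres if and only if it is $(n-1)$-connected. This in turn is equivalent to the vanishing of its reduced homology below degree $n$. Indeed, this is clear for $n=1$. For $n\geq2$ the vanishing makes $\T^\cL(X)$ connected, so its suspension is simply connected and the Hurewicz theorem applies.

By Proposition~\ref{prop:stalks}, the vanishing holds if and only if $\widetilde H_i(X\setminus K_\omega)=0$ for all $i\leq n-2$ and all $\omega$. By Lemma~\ref{lem:convex}(i), this is automatic if $K_\omega$ is empty or compact. Otherwise $X\setminus K_\omega$ is equivalent to a proper open subset of $S^{n-1}$, and the condition says that it is acyclic.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
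For a closed subset $A$ of the oriented $n$-manifold $X$, Alexander duality gives an isomorphism $H_i(X|A)\cong\check H_c^{n-i}(A;\Z)$, compatible with restriction to smaller closed subsets \cite[Section 6.9]{Spa66}. Let $X_F$ be the disjoint union of the chambers of $F$. For $F\subseteq F'$, the inclusions of chambers give a proper map $X_{F'}\to X_F$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:split},
\[\widetilde H_i(\PT^\cL(X))\cong\colim_F\check H^{n-i}_c(X_F;\Z).\]
We have $X_\cL=\varprojlim_FX_F$. As the maps are proper, the same holds for the one-point compactifications. The theorem follows because \v{C}ech cohomology takes directed inverse limits of compact Hausdorff spaces to colimits.
\end{proof}

\begin{example}
If $\cL^{n-1}$ is locally finite in $H^n$, then $X_\cL$ is the disjoint union of the limit chambers $K$, and we get
\[\widetilde H_i(\T^\cL(H^n))\cong\bigoplus_K\widetilde H_i(S^{n-1}\setminus\partial_\infty K).\]
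For instance, take the mirrors of a reflection group whose fundamental polyhedron has finite volume and $c\geq1$ ideal vertices. The reduced homology is concentrated in degree $n-2$, with one summand $\Z^{c-1}$ for each chamber.
\end{example}

\section{The connectivity of the Tits complex}

In this section we prove Theorem~\ref{thm:A}(iii). The argument of Proposition~\ref{prop:stalks} relies on a direct sum decomposition, which homotopy groups do not have. Instead we fill a sphere in $W_F$ by a piecewise affine disc in $X$, and look for a subdivision of $X$ such that the disc can be pushed out of each piece.

\subsection{Pushing a complex out of a region}

Fix a finite simplicial complex $D$ and a map $f\colon D\to X$ which is affine on each simplex. For an $\cL$-region $C$, let $D_C$ be the subcomplex of those closed simplices $\sigma$ with $f(\sigma)\cap C^\circ=\varnothing$.

\begin{definition}
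An $\cL$-region $C$ is \emph{good} if $f|_{D_C}\colon D_C\to X\setminus C^\circ$ extends to a map $D\to X\setminus C^\circ$.
\end{definition}

\begin{lemma}\label{lem:push}
If $C$ is good, then there is a map $f^{-1}(C)\to\partial C$ which agrees with $f$ on $f^{-1}(\partial C)$.
\end{lemma}

\begin{proof}
Let $Y=f^{-1}(X\setminus C^\circ)$. It is a subpolyhedron of $D$, because $X\setminus C^\circ$ is a finite union of closed half-spaces. We first show that $Y$ deformation retracts onto $D_C$. If $\sigma$ is a simplex not in $D_C$, then $\sigma\setminus Y$ is a non-empty, convex, relatively open subset of $\sigma$. So it contains a point of the relative interior of $\sigma$. By convexity, moving radially away from that point never leaves $Y$, and it deformation retracts $\sigma\cap Y$ onto $\partial\sigma\cap Y$. We do this for all simplices not in $D_C$, in order of decreasing dimension.

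Let $e\colon D\to X\setminus C^\circ$ extend $f|_{D_C}$. Since $e|_Y$ and $f|_Y$ agree on $D_C$, they are homotopic as maps to $X\setminus C^\circ$. By the homotopy extension property we may assume that $e|_Y=f|_Y$. Now compose $e$ with the retraction $X\setminus C^\circ\to\partial C$ of Lemma~\ref{lem:convex}(ii), and restrict to $f^{-1}(C)$.
\end{proof}

Goodness is not obviously inherited by smaller regions, because $D_C$ grows as $C$ shrinks. However, it can only grow finitely many times. This gives the following statement, in the spirit of Cousin's lemma on tagged partitions.

\begin{lemma}\label{lem:good}
Suppose that $\dim D\leq k+1$ and that $X\setminus K_\omega$ is $k$-connected for all $\omega\in\Omega$. Then every $\cL$-region $C$ has a subdivision into good regions.
\end{lemma}

\begin{proof}
We use induction on the number of simplices of $D$ not in $D_C$. Choose $F_0$ with $C\in\Ch(F_0)$, and let $\Omega_C=\{\omega\in\Omega\mid\omega_{F_0}=C\}$.

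Fix $\omega\in\Omega_C$. By Lemma~\ref{lem:convex}(ii), $f|_{D_C}$ is homotopic within $X\setminus C^\circ$ to a map into $X\setminus C\subseteq X\setminus K_\omega$. By the hypotheses, the latter extends to a map $D\to X\setminus K_\omega$. As $D$ is compact, the extension lands in $X\setminus\omega_{F(\omega)}$ for some $F(\omega)\supseteq F_0$. By the homotopy extension property, $f|_{D_C}$ itself extends to a map $D\to X\setminus\omega_{F(\omega)}^\circ$.

The open sets $\{\omega'\mid\omega'_{F(\omega)}=\omega_{F(\omega)}\}$ cover the compact space $\Omega_C$. Choose a finite subcover, and let $F_1$ be the union of the corresponding sets $F(\omega)$. The chambers $C'\subseteq C$ of $F_1$ subdivide $C$, and each of them lies in one of the regions $\omega_{F(\omega)}$. So for each $C'$, the map $f|_{D_C}$ extends to a map $D\to X\setminus(C')^\circ$.

If $D_{C'}=D_C$, this says that $C'$ is good. Otherwise $D_{C'}\supsetneq D_C$, and $C'$ has a subdivision into good regions by the inductive hypothesis. The second case cannot occur when $D_C=D$, which starts the induction.
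\end{proof}

\subsection{Proof of the connectivity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
We use Proposition~\ref{prop:model}(iii) in both directions. Let $-1\leq j\leq k$.

Suppose that $\T^\cL(X)$ is $k$-connected, and take a map $s\colon S^j\to X\setminus K_\omega$. It lands in some $X\setminus\omega_F$, and is homotopic within $X\setminus\omega_F^\circ$ to a map into $\partial\omega_F\subseteq W_F$. That map extends over $D^{j+1}$ in $W_{F'}\subseteq X\setminus\omega_{F'}^\circ$ for some $F'\supseteq F$. By Lemma~\ref{lem:convex}(ii), $s$ then extends over $D^{j+1}$ in $X\setminus\omega_{F'}\subseteq X\setminus K_\omega$.

Conversely, suppose that the complement of every limit chamber is $k$-connected. Since $X$ is contractible, $X\setminus K_\omega$ is then $k$-connected for all $\omega\in\Omega$. Take a map $S^j\to W_F$. By simplicial approximation we may assume that it is affine on the simplices of a triangulation. Coning to a point of $X$ extends it to a map $f\colon D\to X$ from a triangulated $(j+1)$-disc, again affine on each simplex.

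Apply Lemma~\ref{lem:good} to each chamber of $F$. We get a subdivision of $X$ into good regions $C_1,\ldots,C_m$ whose interiors miss $W_F$. Lemma~\ref{lem:push} gives maps $f^{-1}(C_a)\to\partial C_a$. For $a\neq b$ we have $C_a\cap C_b\subseteq\partial C_a\cap\partial C_b$, so these maps all equal $f$ on the overlaps. They glue to a map
\[f'\colon D\longrightarrow\partial C_1\cup\cdots\cup\partial C_m\subseteq W_{F'},\]
where $F'\supseteq F$ contains the hyperplanes defining the $C_a$. Since $f(S^j)\subseteq W_F$ misses every $C_a^\circ$, we have $f'=f$ on $S^j$. Hence $\T^\cL(X)$ is $k$-connected.

For the last assertion take $k=n-2$. The complex $\T^\cL(X)$ has dimension at most $n-1$, so it is a wedge of $(n-1)$-spheres exactly when it is $(n-2)$-connected. Compact limit chambers impose no condition, by Lemma~\ref{lem:convex}(i). For the others, note that an $(n-2)$-connected proper open subset of $S^{n-1}$ is contractible. This is clear for $n\leq2$, and for $n\geq3$ such a set is simply connected and acyclic.
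\end{proof}

\section{Crossing lines and the hyperbolic case}

In this section we prove Corollary~\ref{cor:C} and Theorem~\ref{thm:D}, and then construct hyperbolic Tits complexes with prescribed lower homology.

\subsection{Collections that cross every line}

\begin{lemma}\label{lem:line}
A line $\ell$ lies in a limit chamber if and only if no hyperplane in $\cL$ crosses it.
\end{lemma}

\begin{proof}
If $U\in\cL^{n-1}$ crosses $\ell$, then $\ell$ lies in neither chamber of $\{U\}$. Suppose that no hyperplane crosses $\ell$. Choose $x\in\ell$ and $\omega$ with $x\in K_\omega$. Each $U\in\cL^{n-1}$ either contains $\ell$ or misses it, so the half-space $\omega_{\{U\}}$, which contains $x$, contains $\ell$. The intersection of these half-spaces is $K_\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Condition (i) passes to $\cL'$, and then no limit chamber of $\cL'$ contains a line. So (ii) follows from Lemma~\ref{lem:convex}(iii) and Theorem~\ref{thm:A}(iii). Suspending shows that (ii) implies (iii).

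Suppose that (i) fails for a line $\ell$. Let $\cL'$ be generated by all hyperplanes that do not cross $\ell$, so that $\cL'\supseteq\cL$. By Lemma~\ref{lem:line}, $\ell$ lies in a limit chamber $K$ of $\cL'$. Each point of $X\setminus\ell$ is strictly separated from $\ell$ by a hyperplane parallel to $\ell$ in $\R^n$, so $K=\ell$. But $X\setminus\ell$ is equivalent to $S^{n-1}$ minus two points, which is not acyclic. By Theorem~\ref{thm:A}(ii), condition (iii) fails.
\end{proof}

\subsection{Collections invariant under a lattice}

We will use locally finite singular chains in $H^n$. Such an $n$-chain $z$ has a \emph{local degree} $\deg_yz\in H_n(H^n|\{y\})=\Z$ at each point $y\notin\supp\partial z$. It is locally constant in $y$, it vanishes for $y\notin\supp z$, and it vanishes everywhere if $z$ is a boundary.

\begin{lemma}\label{lem:chains}
In the setting of Theorem~\ref{thm:D}, suppose that $\PT^\cL(H^n)$ is equivalent to a wedge of $n$-spheres. Then there are locally finite $n$-chains $z_a$, whose supports form a locally finite family, such that:
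\begin{enumerate}
\item no $\supp z_a$ contains a line;
\item for each bounded $O\subseteq H^n$ there is an $F$ with $O\cap\supp\partial z_a\subseteq W_F$ for all $a$;
\item $\sum_az_a$ is a cycle of local degree $1$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard facts about hyperbolic lattices \cite{Rat06}. First, $\Gamma$ has a torsion-free subgroup of finite index, so we may assume that it acts freely. Second, there is a $\Gamma$-invariant, locally finite family of disjoint closed horoballs $B$ such that $\Gamma$ acts cocompactly on the complement $N$ of their interiors. (The family is empty if $\Gamma$ is cocompact.)

Triangulate $H^n/\Gamma$ with $N/\Gamma$ as a finite subcomplex, order the vertices, and lift to $H^n$. The simplicial chains $C_*(N)$ form a complex of finitely generated free $\Z[\Gamma]$-modules, with an equivariant inclusion $\iota$ into the singular chains $S_*(H^n)$. The subcomplex
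\[S_*^\cL\coloneqq\bigcup_FS_*(W_F)\subseteq S_*(H^n)\]
is $\Gamma$-invariant. By Proposition~\ref{prop:model}(i) and our hypothesis, its reduced homology vanishes in degrees $-1,\ldots,n-2$. By induction on the degree we can therefore choose an equivariant, augmentation-preserving chain map $\phi\colon C_{\leq n-1}(N)\to S^\cL_*$. As $H^n$ is contractible, $\phi$ extends to an equivariant chain map $C_*(N)\to S_*(H^n)$, and there is an equivariant chain homotopy $\eta$ with
\[\partial\eta+\eta\partial=\iota-\phi.\]
There are finitely many orbits of simplices $\sigma$ in $N$. So there is a $\rho>0$ such that $\phi(\sigma)$ and $\eta(\sigma)$ are always supported within distance $\rho$ of $\sigma$. In particular, $\phi$ and $\eta$ extend to locally finite chains.

Orient the $n$-simplices as in $H^n$, and write $[N]$, $[B]$ and $[H^n]$ for the sums of those in $N$, $B$ and $H^n$. Each $\partial[B]$ is a cycle in $N$, and $\partial[N]=-\sum_B\partial[B]$. For each $n$-simplex $\sigma$ of $N$ and each horoball $B$ of the family, put
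\[z_\sigma=\phi(\sigma),\qquad z_B=[B]-\eta(\partial[B]).\]
These are supported in the closed $\rho$-neighbourhoods of $\sigma$ and $B$. The neighbourhoods form a locally finite family of compact sets and horoballs, none of which contains a line. This proves (i). We have $\partial z_\sigma=\phi(\partial\sigma)$ and $\partial z_B=\phi(\partial[B])$. Only finitely many of the chains $\phi(\tau)\in S^\cL_{n-1}$, for $\tau$ an $(n-1)$-simplex of $N$, meet a given bounded set. This proves (ii). Finally, (iii) follows from
\[\sum_\sigma z_\sigma+\sum_Bz_B=\phi[N]+\eta\partial[N]+\sum_B[B]=[H^n]-\partial\eta[N].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If every line is crossed, then $\PT^\cL(H^n)$ is a wedge of $n$-spheres by Corollary~\ref{cor:C}. Conversely, suppose that it is such a wedge and that some line $\ell$ is not crossed. By Lemma~\ref{lem:line}, $\ell\subseteq K_\omega$ for some $\omega$.

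Take chains $z_a$ as in Lemma~\ref{lem:chains}, a point $x\in\ell$, and a compact neighbourhood $V$ of $x$. Let $I$ be the finite set of indices $a$ for which $\supp z_a$ meets $V$. For $a\in I$ choose $x_a\in\ell\setminus\supp z_a$. Let $O$ be an open ball of finite radius containing $V$ and all the $x_a$, and choose $F$ as in Lemma~\ref{lem:chains}(ii).

The convex set $O\cap\omega_F^\circ$ misses every $\supp\partial z_a$, so each $z_a$ has constant local degree on it. Its closure contains $x$ and the $x_a$, since $\ell\subseteq\omega_F$. For $a\in I$ it therefore contains points outside the closed set $\supp z_a$, so the constant is zero. For $a\notin I$ the constant is also zero, because $O\cap\omega_F^\circ$ meets $V$. This contradicts Lemma~\ref{lem:chains}(iii), and proves the first statement.

We have seen that admissible collections cross every line. Suppose now that $\Gamma$ is cocompact and every line is crossed. For an integer $m\geq1$, consider the unit tangent vectors whose geodesic is crossed by a hyperplane in $\cL$ at a time in $(-m,m)$ and at an angle greater than $1/m$. As $m$ varies, these sets form an increasing, $\Gamma$-invariant open cover of the unit tangent bundle. By cocompactness one of them is everything, and we fix such an $m$.

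Take a ray from a point $x$, and apply this to its tangent vectors far from $x$. We find hyperplanes in $\cL$ that cross the ray at arbitrarily large distances $t$ from $x$, at angles $\theta\in(1/m,\pi/2]$. The distance $d$ from $x$ to such a hyperplane satisfies $\sinh d=\sinh t\,\sin\theta$. So for each $x$, each ray from $x$ meets hyperplanes in $\cL$ that are arbitrarily far from $x$. By \cite[Lemma 4.9]{KLMMS}, this property is equivalent to admissibility.
\end{proof}

\subsection{Prescribing the lower homology}

\begin{proposition}\label{prop:realise}
Let $n\geq2$ and let $O\subseteq S^{n-1}$ be non-empty and open. There is a collection $\cL$ in $H^n$, generated by hyperplanes and containing a point, such that for all $-1\leq k\leq n-2$:
\begin{enumerate}
\item $\widetilde H_k(\T^\cL(H^n))\cong\widetilde H_k(O)$;
\item $\T^\cL(H^n)$ is $k$-connected if and only if $O$ is.
\end{enumerate}
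\end{proposition}

\begin{proof}
We work in the Klein model, with Euclidean distances. Let $Z=S^{n-1}\setminus O$ and let $Q$ be the convex hull of $Z\cup\{0\}$, so that $Q\cap S^{n-1}=Z$. The function $\psi(x)=|x|^2+\operatorname{dist}(x,Q)$ is convex, and we set
\[K=\{x\in H^n\mid\psi(x)\leq1\}.\]
Then $0\in K^\circ$ and $\partial_\infty K=Z$. A line in $K$ has its endpoints in $Z$, so it lies in $Q$ and $\psi<1$ on it. Thus every line in $K$ lies in $K^\circ$.

Let $\cL$ be generated by all hyperplanes missing $K^\circ$. For each $F$, exactly one chamber meets $K^\circ$, and these chambers define a point $\alpha\in\Omega$. Any $y\in H^n\setminus K$ is strictly separated from the compact convex set $\overline K$ by a hyperplane, so $K_\alpha=K$. Moreover, the affine hyperplanes through $y$ that miss $\overline K$ form a non-empty open family. Hence $\{y\}\in\cL$ and every line through $y$ is crossed. Such points $y$ exist because $O\neq\varnothing$.

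It follows that every uncrossed line lies in $K^\circ$. For $\omega\neq\alpha$ the set $K_\omega$ misses $K^\circ$, so it contains no line, and $H^n\setminus K_\omega$ is $(n-2)$-connected by Lemma~\ref{lem:convex}. Since $H^n\setminus K_\alpha\simeq O$, part (i) follows from Proposition~\ref{prop:stalks} and part (ii) from Theorem~\ref{thm:A}(iii).
\end{proof}

\begin{example}
If $O$ is a tubular neighbourhood of a real projective plane in $S^4$, then $H_1(\T^\cL(H^5))\cong\Z/2$. For another example, the complement of any arc in $S^3$ is acyclic, but Fox and Artin \cite{FA48} found an arc whose complement is not simply connected. Taking this complement as $O$, we get a collection for which $\PT^\cL(H^4)$ is a wedge of $4$-spheres while $\T^\cL(H^4)$ is not simply connected.
\end{example}

\section{A resolution of the polytope group}\label{sec:resolution}

In this section we answer \cite[Question 7.2]{KLMMS}. Here $X$ may be a convex geometry or a sphere $S^n$ with $n\geq1$, and $\cL$ is any collection generated by hyperplanes. In the sphere, $\cL$-polytopes are defined in the same way, with hemispheres as half-spaces. We only use that the $\cL_F$-polytopes are the unions of compact chambers of $F$.

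Let $\RR^\cL_p(X)$ be the set of $p$-tuples of $\cL$-polytopes with disjoint interiors. These form a semi-simplicial set as in the bar construction: the outer face maps delete the first or last entry, and the inner ones replace two adjacent entries by their union. Its realisation $\RR^\cL(X)$ has first homology $\Pt^\cL(X)$. The question is whether the higher homology vanishes when $\cL$ is admissible, so that the chains give a resolution. The space is the classifying space of a partial monoid in the sense of Segal \cite{Seg73}, and it can be identified directly.

\begin{proposition}
There is an equivalence $\RR^\cL(X)\simeq K(\Pt^\cL(X),1)$, and
\[H_i(\RR^\cL(X))\cong\Lambda^i\Pt^\cL(X).\]
In particular, $H_2(\RR^\cL(X))\neq0$ as soon as there are two distinct non-empty $\cL$-polytopes.
\end{proposition}

\begin{proof}
If empty entries are allowed, then inserting them defines degeneracies, and the semi-simplicial and simplicial realisations are equivalent. The tuples without empty entries are the non-degenerate simplices, and they are closed under faces. So under either convention we may work with this simplicial set. It maps to the nerve of the group $\Pt^\cL(X)$ by $(P_1,\ldots,P_p)\mapsto([P_1],\ldots,[P_p])$.

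Suppose first that $\cL=\cL_F$, where $F$ has $m$ compact chambers. A $p$-simplex is a function from these chambers to $\{\ast,1,\ldots,p\}$, recording which entry, if any, contains each chamber. This identifies the simplicial set with $(\Delta^1/\partial\Delta^1)^m$. Our map is then the $m$th power of the standard equivalence $\Delta^1/\partial\Delta^1\to B\Z$.

In general the map is the directed colimit of these equivalences, so it is an equivalence. The formula for the homology holds for each $\Z^m$ and passes to the colimit. Finally, two distinct non-empty polytopes are linearly independent in every $\Pt^{\cL_F}(X)$ in which they are defined, so their exterior product is non-zero.
\end{proof}

The presentation of the polytope group does extend to a resolution if one uses chains of subdivisions, in the manner of Zakharevich's categories of covers \cite{Zak17}. Let $N_p^\cL$ be the free abelian group on the symbols $(P;\pi_1,\ldots,\pi_p)$. Here $P$ is a non-empty $\cL$-polytope, each $\pi_i$ is an unordered subdivision of $P$ into non-empty $\cL$-polytopes, and $\pi_{i+1}$ refines or equals $\pi_i$. For $1\leq i\leq p$ let $d_i$ omit $\pi_i$, and put
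\[d_0(P;\pi_1,\ldots,\pi_p)=\sum_{Q\in\pi_1}(Q;\pi_2|_Q,\ldots,\pi_p|_Q).\]
These maps satisfy the semi-simplicial identities, so $\partial=\sum_i(-1)^id_i$ is a differential. The construction is equivariant for all symmetries of $\cL$.

\begin{proposition}
The sequence $\cdots\to N_1^\cL\to N_0^\cL\to\Pt^\cL(X)\to0$ is exact.
\end{proposition}

\begin{proof}
The cokernel of $N_1^\cL\to N_0^\cL$ is $\Pt^\cL(X)$ by definition. Every cycle involves finitely many hyperplanes, so we may assume that $\cL=\cL_F$. Let $t\colon N^\cL_p\to N^\cL_{p+1}$ append the subdivision of $P$ into chambers of $F$, which refines all others. For $p\geq1$ we have $d_it=td_i$ for $i\leq p$, and $d_{p+1}t=\mathrm{id}$. Thus $\partial t=t\partial+(-1)^{p+1}\mathrm{id}$, and every cycle of positive degree is a boundary.
\end{proof}

\end{document}
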